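# Exact Converses for the Multiterminal Source-Coding Problem at Weak Dependence and at Low Distortion

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a new converse for the finite-alphabet multiterminal source-coding problem with any number of encoders. It meets the Berger–Tung inner bound exactly in two regimes: for all sources near an independent one, under a nondegeneracy condition that we verify in standard examples, and at all sufficiently low distortions, under a "more capable" condition. We obtain conclusive results for the binary symmetric CEO problem with Hamming distortion, and we show that the outer bound of Wagner and Anantharam is not tight for that problem.

## 1 Introduction

Slepian and Wolf [1] determined the rates at which correlated memoryless sources can be compressed separately and recovered without loss. The corresponding question under a fidelity constraint, the multiterminal source-coding problem, has been open since the 1970s. The standard coding scheme, due to Berger and Tung [2], has each encoder quantize its observation and bin the result. Körner and Marton [3] showed that linear codes can do better when a modulo-two sum is wanted. Wagner, Kelly, and Altuğ [4] showed that the scheme can be beaten even when the sources themselves are wanted. A basic question is therefore when quantizing and binning is optimal.

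Most affirmative answers rely on special structure, such as lossless reproduction, Gaussian sources [5], or logarithmic loss [6]. Wagner and Anantharam [7] unified many of the converses in one outer bound and used it to find the sum rate of the binary erasure CEO problem. Chen, Sun, and Xu [8] recently showed that this outer bound is tight when two finite sources are reproduced separately at low distortion. Results at weak dependence are known for vector Gaussian sources [9].

The CEO problem shows what is missing. Suppose that several agents observe a uniform bit through independent binary symmetric channels, and that the decoder estimates the bit under Hamming distortion. Berger, Zhang, and Viswanathan [10] found the error exponent for many agents and high rate, but the rate-distortion region has remained unknown [11]. The difficulty is that the decoder needs only a decision. A code might deliver that decision without delivering the quantized observations, as the Körner–Marton code does, and thereby save rate.

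We give a converse that rules out such savings, with three consequences.

1. The Berger–Tung bound is exactly tight on a neighborhood of every *regular* problem with independent sources. The number of encoders, the alphabets, and the distortion measure are arbitrary.
2. For arbitrarily dependent sources, it gives the entire rate region at low distortion, provided that the best decision says more about each observation than some variable that makes the observations conditionally independent.
3. For the binary symmetric CEO problem, this determines the rate region on an interval of distortions, for every crossover probability and every odd number of agents. For any number of very noisy agents, it determines almost every supporting hyperplane, in a sense made precise below.

We also prove that the bound of [7] is strictly loose on that interval, so the third result cannot be obtained from it. Our neighborhoods and intervals are not explicit, and we do not solve the problem outside them.

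Section 2 states the results and proves the converse. Section 3 treats the examples. The appendices evaluate the converse in the two regimes.

## 2 Formulation and Main Results

All alphabets are finite, logarithms are natural, and $\|\cdot\|$ is the Euclidean norm. The memoryless source $\mathbf Y=(Y_1,\dots,Y_L)$ has a strictly positive law $P$ with marginals $P_\ell$, and $|\mathcal Y_\ell|\ge2$. Encoder $\ell$ maps $Y_\ell^n$ to a message $M_\ell$ taking at most $e^{nR_\ell}$ values. The decoder forms $Z^n$ from $\mathbf M=(M_1,\dots,M_L)$, subject to
$$\frac1n\sum_{t=1}^nE[d(\mathbf Y(t),Z(t))]\le D.$$
Let $\mathcal{RD}_\star$ be the closure of the set of achievable $(\mathbf R,D)$. A hidden source is handled by replacing its distortion with the conditional expectation given $\mathbf Y$. Several distortion constraints are handled by letting $d$ be a weighted sum.

A *scheme* consists of independent test channels $Y_\ell\to U_\ell$ and a decision $Z=Z(\mathbf U)$. The Berger–Tung region $\mathcal{RD}_{BT}\subset\mathcal{RD}_\star$ is the convex hull, over schemes, of the vectors satisfying
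$$\sum_{\ell\in A}R_\ell\ge I(\mathbf Y_A;\mathbf U_A|\mathbf U_{A^c})\ \text{ for all }A,\qquad D\ge E[d(\mathbf Y,Z)].$$
It is closed and admits cardinality bounds [7, Appendix F].

For positive weights $\mu$, let $J_\star$ and $J_{BT}$ be the minima of $\mu\cdot\mathbf R+D$ over the two regions. Number the encoders so that $\mu_1\ge\dots\ge\mu_L$. Then $J_{BT}$ is the minimum over schemes of the *cost*
$$\sum_\ell\mu_\ell I(Y_\ell;U_\ell|U_{\ell+1},\dots,U_L)+E[d(\mathbf Y,Z)].$$
The *gap* of a scheme is its cost minus $J_{BT}$.

It is convenient to describe schemes by their posteriors. Let $V_\ell$ be the conditional law of $Y_\ell$ given $U_\ell$. Its distribution $\nu_\ell$ can be any law on the simplex with mean $P_\ell$. Put
$$\Lambda_k(\mathbf v)=\sum_{\mathbf y}P(\mathbf y)\prod_{\ell\ge k}\frac{v_\ell(y_\ell)}{P_\ell(y_\ell)},\qquad
\Delta_z(\mathbf v)=\sum_{\mathbf y}P(\mathbf y)d(\mathbf y,z)\prod_\ell\frac{v_\ell(y_\ell)}{P_\ell(y_\ell)}.$$
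The function $\Lambda_k$ is the density of $(U_k,\dots,U_L)$ with respect to the product of its marginals. It is bounded above and away from zero. With the best decision, the cost is
$$J(\nu)=\int\Big[\sum_\ell\mu_\ell\,\mathrm{KL}(v_\ell\|P_\ell)+s(\mathbf v)+\min_z\Delta_z(\mathbf v)\Big]d\nu,\qquad \nu=\nu_1\otimes\dots\otimes\nu_L,\tag{1}$$
where
$$s=-\sum_k\mu_k(\Lambda_k\log\Lambda_k-\Lambda_{k+1}\log\Lambda_{k+1}).$$
The function $s$ is smooth, and it tends to zero with its derivatives as $P$ tends to a positive product law. Any other decision adds $\int(\Delta_Z-\min_z\Delta_z)$ to the cost, the integral being over independent $U_\ell$.

Suppose that the source has a positive product law $Q=\prod Q_\ell$ and that $\nu$ minimizes (1). Put
$$j_\ell(v)=\mu_\ell\,\mathrm{KL}(v\|Q_\ell)+\int\min_z\Delta_z(v,\mathbf v_{\ell^c})\,d\nu_{\ell^c}.$$
Since $\nu_\ell$ attains the convex envelope of $j_\ell$ at $Q_\ell$, some affine $\alpha_\ell\le j_\ell$ agrees with $j_\ell$ on the support $S_\ell$ of $\nu_\ell$. We call $\{j_\ell=\alpha_\ell\}$ the *contact set*. It lies in the interior of the simplex, because $\mathrm{KL}$ has infinite slope at the boundary.

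**Definition 1.** The problem $(Q,\mu,d)$ is *regular* if every minimizer satisfies the following for all $\ell$:

(*i*) $S_\ell$ is linearly independent and equals the contact set;

(*ii*) at each $\mathbf v\in\prod_k S_k$, $\Delta_z(\mathbf v)$ has a unique minimizer $z=\phi(\mathbf v)$;

(*iii*) the laws of $\phi(\mathbf V)$ given $V_\ell=v$, for $v\in S_\ell$, are distinct.

Conditions (*i*) and (*ii*) exclude ties. Condition (*iii*) excludes decisions, such as the modulo-two sum of uniform bits, that conceal an encoder's output.

**Theorem 1.** *If $(Q,\mu^0,d^0)$ is regular, then $J_\star=J_{BT}$ for all $(P,\mu,d)$ in some neighborhood of it.*

**Definition 2.** A *splitting variable* is a variable $X$ that has a positive joint law with $\mathbf Y$ and makes $Y_1,\dots,Y_L$ conditionally independent. A function $f(\mathbf Y)$ *dominates* $X$ if, for every $\ell$:

(*i*) the channel $P_{f(\mathbf Y)|Y_\ell}$ has strictly larger mutual information than $P_{X|Y_\ell}$ at every input law other than a point mass;

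(*ii*) $\mathrm{KL}(P_{f(\mathbf Y)|Y_\ell=y}\|P_{f(\mathbf Y)|Y_\ell=y'})>\mathrm{KL}(P_{X|Y_\ell=y}\|P_{X|Y_\ell=y'})$ for all $y\ne y'$.

**Theorem 2.** *Suppose that $d(\mathbf y,\cdot)$ has a unique minimizer $f(\mathbf y)$ for every $\mathbf y$, and that $f(\mathbf Y)$ dominates some splitting variable. Then there is $D_1>D_{\min}:=E[d(\mathbf Y,f(\mathbf Y))]$ such that $\mathcal{RD}_\star$ and $\mathcal{RD}_{BT}$ contain the same points with $D\le D_1$.*

The Körner–Marton example shows that domination cannot be dropped.

Splitting variables always exist. Let $X=(X_1,\dots,X_L)$, and let each $Y_\ell$ independently equal $X_\ell$ with probability $\theta\in(0,1)$ and be a fresh draw from $Q_\ell$ otherwise. The resulting linear map from $P_X$ to $P$ is invertible, fixes $Q$, and tends to the identity as $\theta\to1$. Taking $\theta$ near $1$ handles any positive $P$. Taking $\theta$ small shows that, for each $\eta>0$, every $P$ close enough to $Q$ has a splitting variable with
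$$\big|P(x|\mathbf y)/P(x)-1\big|\le\eta,\qquad P(x)\ge Q(x)/2.\tag{2}$$

We now state the converse behind both theorems. Fix a splitting variable $X$. Write
$$\Psi(\mathbf v)(\mathbf y)=\frac{P(\mathbf y)}{\Lambda_1(\mathbf v)}\prod_\ell\frac{v_\ell(y_\ell)}{P_\ell(y_\ell)},\qquad
\Psi_\ell(v)(\mathbf y)=P(\mathbf y)\frac{v(y_\ell)}{P_\ell(y_\ell)}$$
for the laws of $\mathbf Y$ given $\mathbf U$ and given $U_\ell$. Both maps are Lipschitz. For a channel $K$ with input $\mathbf Y$, let $\beta(K)$ be the least constant such that $\mathrm{KL}(Kp\|Kq)\le\beta(K)\|p-q\|^2$ for all input laws $p,q$. Put $\beta_X=\beta(P_{X|\mathbf Y})$.

**Definition 3.** A *template* with margin $a\in(0,1]$ consists of finite sets $S_\ell$ of laws on $\mathcal Y_\ell$, a map $\phi:\prod S_\ell\to\mathcal Z$, and a channel $K$ from $\mathbf Y$ to $\mathcal Z$, called the *probe*, such that:

(*i*) $K\Psi(\mathbf v)$ depends on $\mathbf v\in\prod S_\ell$ only through $\phi(\mathbf v)$;

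(*ii*) if $V$ has any law $p$ on $S_\ell$, $\mathbf Y\sim\Psi_\ell(V)$, and $O$ and $X$ are the outputs of $K$ and $P_{X|\mathbf Y}$, then $I(V;O)-I(V;X)\ge a(1-\max p)$.

Condition (*i*) can be met whenever the $S_\ell$ are linearly independent. The vectors $\Psi(\mathbf v)$ are then linearly independent, so there are functions $\gamma_z$ with $\langle\gamma_z,\Psi(\mathbf v)\rangle=1(\phi(\mathbf v)=z)$. Take the solutions of least norm and add $(1-\sum_z\gamma_z)/|\mathcal Z|$ to each, so that they sum to one. They depend continuously on $P$ and on the points of the $S_\ell$. For $\epsilon>0$, put
$$K(z|\mathbf y)=(1-\epsilon)/|\mathcal Z|+\epsilon\gamma_z(\mathbf y).\tag{3}$$
If its entries are nonnegative, $K$ is a channel satisfying (*i*).

Let $b>0$ be a lower bound on the entries of $P$, of $P_{X|\mathbf Y}$, and of the probes to be used. Given a code, augment the source with $X^n$, and let $W_t=(X(i))_{i\ne t}$. Given $W_t$, the messages are generated from the $Y_\ell(t)$ by independent channels. Thus $(\mathbf M,Z(t))$ is a scheme for $\mathbf Y(t)$. Let $g_t$ be its gap, averaged over $W_t$.

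Let $\mathcal T$ contain each time index independently with probability $1-b$. Let $G_{\ell,t}$ consist of $\mathcal T\setminus\{t\}$ and the values of $Y_\ell$ on that set. Define
$$V_\ell(t)=P_{Y_\ell(t)|M_\ell,W_t},\qquad V'_\ell(t)=P_{Y_\ell(t)|M_\ell,W_t,G_{\ell,t}},\qquad \delta_\ell(t)=E\,\mathrm{KL}(V'_\ell(t)\|V_\ell(t)).$$

**Theorem 3.** *For each $t$, choose a template with margin $a$ whose probe has $\beta(K)\le\beta_O$. Let $\hat V_\ell(t)$ be a function of $V_\ell(t)$ with values in that template's set $S_\ell$, and put*
$$e_t=\sum_\ell E\big[\|V_\ell(t)-\hat V_\ell(t)\|^2+\|V'_\ell(t)-V_\ell(t)\|^2\big]+\Pr\big(Z(t)\ne\phi(\hat{\mathbf V}(t))\big).$$
*Then, with $C$ depending only on $b$ and the alphabets,*
$$\mu\cdot\mathbf R+D\ge J_{BT}+\frac1n\sum_t\Big[g_t+b^2\sum_\ell\mu_\ell\delta_\ell(t)-C\mu_1\Big(\beta_O+\frac{\beta_X}{a^2}\Big)e_t\Big].\tag{4}$$

*Proof.* Define
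$$\Gamma_\ell=\sum_tH(Y_\ell(t)|M_\ell,X^n)-H(Y_\ell^n|M_\ell,X^n),\qquad
\Theta=H(X^n|\mathbf M)-\sum_tH(X(t)|\mathbf M,W_t).$$
For $A=\{1,\dots,k\}$, conditional independence gives
$$\begin{aligned}
n\sum_{\ell\in A}R_\ell&\ge H(\mathbf M_A|\mathbf M_{A^c})=H(X^n|\mathbf M_{A^c})-H(X^n|\mathbf M)+\sum_{\ell\in A}I(Y_\ell^n;M_\ell|X^n)\\
&\ge\sum_t\Big[I(X(t);\mathbf M_A|\mathbf M_{A^c},W_t)+\sum_{\ell\in A}I(Y_\ell(t);M_\ell|X^n)\Big]+\sum_{\ell\in A}\Gamma_\ell-\Theta.
\end{aligned}$$
The bracket equals $\sum_{\ell\le k}I(Y_\ell(t);M_\ell|M_{\ell+1},\dots,M_L,W_t)$. Multiply by $\mu_k-\mu_{k+1}$, with $\mu_{L+1}=0$, sum over $k$, and add the distortion. This yields
$$n(\mu\cdot\mathbf R+D)\ge nJ_{BT}+\sum_tg_t+\sum_\ell\mu_\ell\Gamma_\ell-\mu_1\Theta.\tag{5}$$

To bound $\Gamma_\ell$, attach independent uniform labels $\tau_t\in[0,1]$ to the times, with $\mathcal T=\{t:\tau_t\le1-b\}$. Expand $H(Y_\ell^n|M_\ell,X^n)$ in the order of the labels. With probability $b$, independently of $\mathcal T\setminus\{t\}$, time $t$ has $\tau_t>1-b$ and so follows all of $\mathcal T\setminus\{t\}$. Hence
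$$\Gamma_\ell\ge b\sum_tI(Y_\ell(t);G_{\ell,t}|M_\ell,X^n).$$
A channel whose entries are at least $b$ is a degraded version of an erasure channel with erasure probability $b$. Applying this to $P_{X|Y_\ell}$ gives $I(X(t);G_{\ell,t}|M_\ell,W_t)\le(1-b)\delta_\ell(t)$. By the chain rule, $I(Y_\ell(t);G_{\ell,t}|M_\ell,X^n)\ge b\,\delta_\ell(t)$, and therefore
$$\Gamma_\ell\ge b^2\sum_t\delta_\ell(t).\tag{6}$$

It remains to bound $\Theta$. Generate $O(t)$ from $\mathbf Y(t)$ with the probe for time $t$, independently of everything else. Put
$$B_t=\big((O(i))_{i<t},(X(i))_{i>t}\big),\qquad F_t=\big(W_t,(O(i))_{i\ne t}\big).$$
For any $N$, telescoping gives
$$H(O^n|N)-H(X^n|N)=\sum_t\big[H(O(t)|N,B_t)-H(X(t)|N,B_t)\big].\tag{7}$$
Take $N=\mathbf M$. Since $H(O^n|\mathbf M)\le\sum_tH(O(t)|\mathbf M)$, and $B_t$ and $W_t$ are functions of $F_t$,
$$\Theta\le\sum_t\big[I(O(t);F_t|\mathbf M)+I(X(t);F_t|\mathbf M,B_t)\big].\tag{8}$$
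Next take $N=M_\ell$. The left side of (7) equals $H(O^n|M_\ell,X^n)-H(X^n|M_\ell,O^n)$. This is at most
$$\begin{aligned}
&\sum_t\big[H(O(t)|M_\ell,X^n)-H(X(t)|M_\ell,F_t,O(t))\big]\\
&\quad=\sum_t\big[H(O(t)|M_\ell,F_t)-H(X(t)|M_\ell,F_t)+I(O(t);F_t|M_\ell,X^n)\big].
\end{aligned}$$
Consequently
$$\sum_t\big[I(O(t);F_t|M_\ell,B_t)-I(X(t);F_t|M_\ell,B_t)\big]\le\sum_tI(O(t);F_t|M_\ell,X^n).\tag{9}$$

We estimate these terms for a fixed $t$, which we suppress. Let $\pi$ and $\pi_\ell$ be the laws of $\mathbf Y(t)$ given $(\mathbf M,F)$ and given $(M_\ell,F)$. The probe outputs at other times can be generated from $(G_{k,t})_{k\le L}$, by the remark on erasure channels. Thus $\pi$ and $\pi_\ell$ are conditional expectations of $\Psi(\mathbf V')$ and $\Psi_\ell(V'_\ell)$. Jensen's inequality gives
$$E\|\pi-\Psi(\hat{\mathbf V})\|^2+E\|\pi_\ell-\Psi_\ell(\hat V_\ell)\|^2+E\|\pi_\ell-\Psi_\ell(V_\ell)\|^2\le Ce_t.\tag{10}$$
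The channel from $\mathbf Y$ to $(O,X)$ has entries at least $b^2$. So the summand on the right of (9) is at most $I(O,X;F|M_\ell,W)\le Ce_t$.

Let $A_{\ell,t}$ be the least probability of error in estimating $\hat V_\ell$ from $(M_\ell,B)$. We have
$$I(O;F|M_\ell,B)=E\,\mathrm{KL}\big(K\pi_\ell\,\big\|\,KE[\pi_\ell|M_\ell,B]\big),$$
and similarly for $X$. If $\pi_\ell$ is replaced by $\hat\pi_\ell=\Psi_\ell(\hat V_\ell)$ in both expressions, their difference is at least $aA_{\ell,t}$, by Definition 3(*ii*).

The function $\mathrm{KL}(Kp\|Kq)$ is smooth, with gradient at most $C\|p-q\|$. Also $E\|\hat\pi_\ell-E[\hat\pi_\ell|M_\ell,B]\|^2\le CA_{\ell,t}$. By (10) and the Cauchy–Schwarz inequality, the replacement changes each expression by at most $C(\sqrt{e_tA_{\ell,t}}+e_t)$. The summand on the left of (9) is therefore at least $aA_{\ell,t}/2-Ce_t/a$, and
$$\sum_tA_{\ell,t}\le Ca^{-2}\sum_te_t.\tag{11}$$

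Finally, by Definition 3(*i*), the law $K\Psi(\hat{\mathbf V})$ coincides with a function of $Z(t)$, and hence of $\mathbf M$, on the event $Z(t)=\phi(\hat{\mathbf V})$. Using that function as a reference law, (10) gives
$$I(O;F|\mathbf M)\le C\beta_Oe_t.$$
Using $P_{X|\mathbf Y}\Psi(\bar{\mathbf V})$ as a reference law, where $\bar V_\ell$ is the best estimate of $\hat V_\ell$ from $(M_\ell,B)$, gives
$$I(X;F|\mathbf M,B)\le C\beta_X\Big(e_t+\sum_\ell A_{\ell,t}\Big).$$
Substitute these bounds and (11) into (8), and combine the result with (5) and (6). $\square$

The key step is the choice of the probe. It is nearly useless to a decoder that holds all the messages, since its law is fixed by a decision that the decoder has already made. Yet in combination with a single message it resolves more than $X^n$ does. Inequality (9) then forces the quantized observations to be decodable.

Inequality (5) follows the argument of [7], with its slack terms retained. Identity (7) is the classical telescoping identity of Csiszár, Körner, and Marton [12], and its use with an auxiliary receiver follows Gohari and Nair [13]. Comparisons between a function and the sources appear in lossless converses for modulo sums [12, Problem 16.23], [14]. Step (6) is a form of the area theorem [15].

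Theorems 1 and 2 follow by showing that every bracket in (4) is nonnegative. This is done in Appendices A and B.

## 3 Relation to Existing Bounds

We first record two classes of regular problems. Call $d$ *additive* if $d(\mathbf y,z)=\sum_\ell d_\ell(y_\ell,z)$, and assume that no two letters $z$ have the same function $d(\cdot,z)$.

**Proposition 1.** *Let $Q$ be a positive product law.*

*(a) If the sources are binary and $d$ is additive, then $(Q,\mu,d)$ is regular for Lebesgue-almost every $\mu$.*

*(b) For arbitrary alphabets, let $d=\sum_\ell\lambda_\ell1(y_\ell\ne z_\ell)$ with all $\lambda_\ell>0$. Then $(Q,\mu,d)$ is regular unless, for some $\ell$ and $z$,*
$$e^{\lambda_\ell/\mu_\ell}=1+\sum_y\big(Q_\ell(y)/Q_\ell(z)-1\big)^+.$$

The proof is in Appendix C.

### 3.1 Reproducing the Sources

**Corollary 1.** *Fix positive marginals $Q_\ell$ and positive weights $\mu$. Let each $D_\ell\in(0,1-\max Q_\ell)$ avoid a certain finite set, which is empty if $Q_\ell$ is uniform. For all $P$ close enough to $\prod Q_\ell$, the Berger–Tung bound gives the minimum of $\mu\cdot\mathbf R$ subject to Hamming distortion $D_\ell$ on each $Y_\ell$.*

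*Proof.* The Berger–Tung minimum is convex in $(D_1,\dots,D_L)$. As $P\to Q$, it converges to $\sum\mu_\ell R_\ell(D_\ell)$, where $R_\ell(\cdot)$ is the Hamming rate-distortion function of $Q_\ell$. That function is differentiable and strictly convex on the stated interval [16]. The subgradients $-\lambda$ therefore converge to the gradient [17, Theorem 24.5], which meets the exceptions in Proposition 1(b) for only finitely many values of each $D_\ell$. Apply Theorem 1 and subtract $\sum\lambda_\ell D_\ell$. $\square$

The function $f(\mathbf Y)=\mathbf Y$ dominates every splitting variable. Theorem 2 thus gives the entire rate region at low total Hamming distortion, for every positive source and any number of encoders. For two encoders, [8] proves more, since it permits two separate constraints.

### 3.2 Binary Symmetric CEO Problem

Let $Y_0$ be uniform on $\{-1,1\}$, and let the $Y_\ell$ be its images under independent binary symmetric channels with crossover probability $p\in(0,1/2)$. The distortion is $\Pr(Z\ne Y_0)$. Put $\rho=1-2p$, and let $h$ denote binary entropy.

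**Corollary 2.** *For every $p$ and every odd $L$, there is $D_1>D_{\min}$ such that the Berger–Tung bound gives the entire rate region for $D_{\min}\le D\le D_1$. On this interval the minimum sum rate is*
$$R(D)=-\sum_{k=0}^L\binom Lk\,w_k\log w_k-L\,h\Big(\frac{\bar p-p}{1-2p}\Big),\tag{12}$$
*where $w_k=\frac12\big[\bar p^{\,k}(1-\bar p)^{L-k}+\bar p^{\,L-k}(1-\bar p)^k\big]$ and $\bar p\in[p,1/2)$ solves*
$$D=\sum_{k>L/2}\binom Lk\bar p^{\,k}(1-\bar p)^{L-k}.$$

*Proof.* Here $f$ is the majority function, and we take $X=Y_0$. The channels from $Y_\ell$ to $f(\mathbf Y)$ and to $Y_0$ are both binary symmetric. Their correlations satisfy
$$E[Y_\ell f(\mathbf Y)]=\frac1LE\Big|\sum_kY_k\Big|>\frac1LE\Big[Y_0\sum_kY_k\Big]=\rho.$$
So $f(\mathbf Y)$ dominates $Y_0$, and Theorem 2 applies.

Appendix B shows that the optimal scheme is unique, has binary outputs, and uses majority decoding. For equal weights it must be invariant under permutations of the agents and under a global sign change. Its test channels are therefore identical and binary symmetric, and (12) is $I(\mathbf Y;\mathbf U)$. The endpoint $D_{\min}$ follows by continuity. $\square$

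For noisy agents the distortion range has width of order $\rho$, so the natural weight on $D$ is of order $1/\rho$.

**Corollary 3.** *For every $L$ there is an open set $\Omega\subset(0,\infty)^L$ whose complement has measure zero, with the following property. For each compact subset of $\Omega$, all sufficiently small $\rho$, and all $\mu$ in that subset, the Berger–Tung bound gives the minimum of $\mu\cdot\mathbf R+2D/\rho$.*

*Proof.* As $\rho\to0$, the law $P$ tends to the uniform law, and
$$\frac2\rho\Big(\Pr(Y_0\ne z|\mathbf y)-\frac12\Big)=-\frac z\rho\tanh\Big(\operatorname{artanh}(\rho)\sum_\ell y_\ell\Big)\longrightarrow-z\sum_\ell y_\ell.$$
The limit is additive. Apply Proposition 1(a), Theorem 1, and compactness. $\square$

**Proposition 2.** *For odd $L\ge3$ and every $D$ in the interval of Corollary 2, the Wagner–Anantharam outer bound contains a point whose sum rate is strictly below (12).*

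The proof is in Appendix D. That bound permits the encoders to share a key that is hidden from the decoder, and such a key can deliver the majority while concealing the votes.

## Appendix A. Tightness for Weakly Dependent Sources

Fix a regular problem $(Q,\mu^0,d^0)$, which we call the base problem. The positive constants $c$ and $C$ do not depend on the code or on the problem within a small neighborhood of the base.

Let $\nu^0$ be a minimizer of the base problem, with supports $S^0_\ell$ and decision $\phi$. For a posterior $v$ of encoder $\ell$, let $u(v)$ be its nearest point in $S_\ell^0$.

**Lemma 1.** *There are $r,\kappa>0$ such that the $2r$-balls about the points of $S_\ell^0$ are disjoint and the following holds for all problems near the base. If a scheme has $E\operatorname{dist}(V_\ell,S_\ell^0)^2\le\kappa$ for all $\ell$, then each value of $u(V_\ell)$ has probability at least $c$, and there are points $m_u$ with*
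$$E\|V_\ell-m_{u(V_\ell)}\|^2+\Pr\big(\operatorname{dist}(V_\ell,S^0_\ell)>r\big)+\Pr\big(Z\ne\phi(u(V_1),\dots,u(V_L))\big)\le C\cdot\mathrm{gap}.$$

*Proof.* Choose $r$ so that the balls lie in the interior of the simplex and, on every product of balls, $\phi$ minimizes $\Delta_z$ with a fixed margin. Below, $o(1)$ refers to shrinking $\kappa$ and the neighborhood.

Since $S_\ell^0$ is linearly independent and $\nu_\ell$ has mean $P_\ell$, the law $\nu_\ell$ tends weakly to $\nu_\ell^0$. This proves the first claim.

With the other encoders fixed, $J(\nu)$ differs by a constant from $\int\tilde\jmath\,d\nu_\ell$, where
$$\tilde\jmath(v)=\mu_\ell\mathrm{KL}(v\|P_\ell)+\int\big(s+\min_z\Delta_z\big)\,d\nu_{\ell^c}-\alpha_\ell(v).$$
The difference between $\tilde\jmath$ and the base function $j_\ell-\alpha_\ell$ is uniformly $o(1)$. On the balls it also has Lipschitz constant $o(1)$, because the decision is constant there except on a set of $\mathbf v_{\ell^c}$ of mass $o(1)$. The base function is smooth on the balls and vanishes with its gradient on $S^0_\ell$. By Definition 1(*i*), it is at least some $c_r>0$ at distance more than $r$ from $S^0_\ell$.

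Write $\nu_\ell=(1-\vartheta)\nu^{\rm in}+\vartheta\nu^{\rm out}$, according to whether the distance to $S_\ell^0$ is at most $r$. Replace $\nu_\ell$ by the translate of $\nu^{\rm in}$ that has mean $P_\ell$. The translation has length at most $2\vartheta$, so it changes $\int\tilde\jmath\,d\nu^{\rm in}$ by $o(1)\vartheta$. Also $\int\tilde\jmath\,d\nu^{\rm in}=o(1)$ and $\int\tilde\jmath\,d\nu^{\rm out}\ge c_r-o(1)$. The replacement thus lowers $J$ by at least $c_r\vartheta/2$.

Do this for each encoder in turn. All posteriors now lie in the $2r$-balls. On each ball, $\tilde\jmath$ is the sum of $\mu_\ell\mathrm{KL}$, an affine function, and a function with Hessian $o(1)$. It is therefore strongly convex. Collapsing each ball to its mean lowers $J$ by at least $c$ times the variance removed.

The total decrease cannot exceed the gap. This bounds the first two terms, with $m_u$ the mean of $\nu^{\rm in}$ on the ball about $u$. The third term is bounded by the second terms and the decision margin. $\square$

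In a code, the points $m_u$ may depend on $W_t$, whereas a template may not. The next lemma removes this dependence. Put $b=\min\{\min Q/4,\,1/(2|\mathcal Z|)\}$ and
$$\xi_t=g_t+\sum_\ell\delta_\ell(t).$$

**Lemma 2.** *Assign a positive tolerance to each base minimizer. There is a finite list of base minimizers such that the following holds for all problems near the base and all $X$ satisfying (2) with $\eta$ small. For every code and every $t$, one can move the support points of a listed minimizer by less than its tolerance, keep its decision $\phi$, and choose the $\hat V_\ell(t)$ so that $e_t\le C\xi_t$.*

*Proof.* For each minimizer choose $\kappa'>0$, small in terms of its tolerance and its constants in Lemma 1. The set of minimizers is weakly compact. So finitely many of the open sets
$$\Big\{\nu:\max_\ell\int\operatorname{dist}(v,S_\ell^0)^2d\nu_\ell<\kappa'/4\Big\}$$
cover it. By compactness again, for problems near the base these sets contain every $\nu$ whose gap is at most some $s_0>0$.

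We may assume that $\xi_t\le s_1$ for a small constant $s_1$, since $e_t$ is bounded. Suppress $t$.

We first show that $V_\ell$ is close to $\tilde V_\ell:=E[V_\ell|Y_\ell^n]$. Let $\tilde W$ be a conditionally independent copy of $W$ given $Y_\ell^n$. It can be generated from $G_{\ell,t}$, so $I(Y_\ell(t);\tilde W|M_\ell,W)\le\delta_\ell$. By Pinsker's inequality and symmetry, the posteriors given $(M_\ell,W)$ and given $(M_\ell,\tilde W)$ are each within mean square $2\delta_\ell$ of the posterior given $(M_\ell,W,\tilde W)$. Hence
$$E\|V_\ell-\tilde V_\ell\|^2\le4\delta_\ell.\tag{13}$$

By (2), the maximal correlation of $X$ and $Y_\ell$ is at most $\eta$. Maximal correlation is unchanged by taking i.i.d. blocks [18], so the same bound holds for $W$ and $Y_\ell^n$. For each of the finitely many functions $\psi=\operatorname{dist}(\cdot,S_\ell^0)^2$, it follows that
$$\operatorname{Var}E[\psi(V_\ell)|W]\le C(\eta^2+s_1).$$
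For small $\eta$ and $s_1$, some value of $W$ therefore has gap at most $s_0$ and has all these conditional expectations close to their means. So there is a listed minimizer with $E\operatorname{dist}(\tilde V_\ell,S_\ell^0)^2\le\kappa'$ for all $\ell$. Fix it.

Put $\tilde u_\ell=u(\tilde V_\ell)$, and define
$$\hat v_u=E[\tilde V_\ell|\tilde u_\ell=u],\qquad \Xi_\ell=\tilde V_\ell-\hat v_{\tilde u_\ell},\qquad\sigma=\sum_\ell E\|\Xi_\ell\|^2\le L\kappa'.$$
As in Lemma 1, each value of $\tilde u_\ell$ has probability at least $c$. So $\|\hat v_u-u\|\le C\sqrt{\kappa'}$, which is within the tolerance.

Call $w$ *bad* if the scheme given $W=w$ violates the hypothesis of Lemma 1, and *good* otherwise. Since
$$\operatorname{dist}(V_\ell,S_\ell^0)\le\|V_\ell-\tilde V_\ell\|+\|\Xi_\ell\|+C\sqrt{\kappa'},$$
Markov's inequality bounds the probability $p_B$ of a bad value by $C(\sigma+\xi)$.

For good $w$, let $m_u(w)$ be given by Lemma 1 and put $k_u(w)=m_u(w)-\hat v_u$. For bad $w$, put $k_u(w)=0$. If $u(V_\ell)\ne\tilde u_\ell$, then either $\operatorname{dist}(V_\ell,S^0_\ell)>r$ or $\|V_\ell-\tilde V_\ell\|>r$. Lemma 1 and (13) thus give
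$$\Pr(u(V_\ell)\ne\tilde u_\ell,\ \text{good})\le C\xi,\qquad
E\big[\|\Xi_\ell-k_{\tilde u_\ell}(W)\|^2;\ \text{good}\big]\le C\xi.$$
Each value of $u(V_\ell)$ has probability at least $c$ given a good $w$, so also $E\|k_u(W)\|^2\le C(\sigma+\xi)$.

Now $\Xi_\ell1(\tilde u_\ell=u)$ is a zero-mean function of $Y_\ell^n$. Its correlation with $k_u(W)$ is therefore at most $\eta$, and
$$E[\|\Xi_\ell\|^2;\ \text{good}]\le C\eta(\sigma+\xi)+C\sqrt{\sigma\xi}.$$
The correlation bound also gives $E[\Pr(\text{bad}|Y_\ell^n)^2]\le p_B^2+\eta^2p_B$. Since $\Xi_\ell$ is bounded,
$$E[\|\Xi_\ell\|^2;\ \text{bad}]\le C\sqrt{\sigma(p_B^2+\eta^2p_B)}\le C(\sqrt{p_B}+\eta)(\sigma+\xi).$$
Here $p_B\le C(\kappa'+s_1)$ is small. Adding the last two displays and summing over $\ell$ gives $\sigma\le\sigma/2+C\xi$. So both $\sigma$ and $p_B$ are at most $C\xi$.

Take $\hat V_\ell=\hat v_{u(V_\ell)}$. The preceding estimates, Lemma 1, and Pinsker's inequality give $e_t\le C\xi$. $\square$

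*Proof of Theorem 1.* Use the probe (3). For the base problem and unmoved support points,
$$\langle\gamma_z,\Psi_\ell(v)\rangle=\Pr(\phi(\mathbf V)=z|V_\ell=v).$$
These vectors are distinct for distinct $v$, by Definition 1(*iii*). Choose the tolerances so that they stay separated, and the $\gamma_z$ stay bounded, for $P$ near $Q$.

For small $\epsilon$, the probe has entries at least $b$ and $\beta_O\le C\epsilon^2$. In Definition 3(*ii*), Pinsker's inequality gives $I(V;O)\ge c\epsilon^2(1-\max p)$. On the other hand, (2) gives $\beta_X\le C\eta^2$, and so $I(V;X)\le C\eta^2(1-\max p)$. Thus $a=c\epsilon^2/2$ is a valid margin when $\eta$ is small relative to $\epsilon$.

By Lemma 2, each bracket in (4) is at least
$$\big[c-C(\epsilon^2+\eta^2\epsilon^{-4})\big]\xi_t.$$
Choose $\epsilon$ and then $\eta$ to make this nonnegative. Finally, shrink the neighborhood until a splitting variable satisfying (2) exists. $\square$

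## Appendix B. Tightness at Low Distortion

Subtract $d(\mathbf y,f(\mathbf y))$ from $d$, so that $D_{\min}=0$. Normalize $\mu_1=1$ and use the distortion measure $\lambda d$, with $\Delta_z$ still defined from $d$. The constants here depend on neither $\mu$ nor $\lambda$. The refining and merging steps below are akin to those of [8], and (15) appears there as Lemma 5.

Put $\omega(v)=1-\max_yv(y)$ and $r_\ell=\exp(-\sqrt\lambda/\mu_\ell)$. Call a posterior $v$ of encoder $\ell$ *stray* if $\omega(v)>r_\ell$. Let $y(v)$ be its most likely letter.

**Lemma 3.** *For large $\lambda$, there are posteriors $\hat v_{\ell,y}$ that are not stray and have most likely letter $y$, such that every scheme satisfies*
$$E\|V_\ell-\hat v_{\ell,y(V_\ell)}\|^2+E[\omega(V_\ell);\ \text{stray}]+\Pr\big(Z\ne f(y(V_1),\dots,y(V_L))\big)\le C\cdot\mathrm{gap}/\lambda.$$
*In particular, the optimal posteriors and decisions are unique.*

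*Proof.* For $y\ne y'$ there is a $\mathbf y_{\ell^c}$ with $f(y,\mathbf y_{\ell^c})\ne f(y',\mathbf y_{\ell^c})$. Otherwise, on these two inputs, $f(\mathbf Y)$ would be a degraded version of $X$, contrary to Definition 2(*ii*).

Let $\mathbf e_y$ denote the point mass at $y$. Fix a small $r_0$ such that $f$ minimizes $\Delta_z$ with a fixed margin whenever all $\omega(v_k)\le r_0$. Let $y$ and $y'$ be the two most likely letters of $v$, and take $\mathbf y_{\ell^c}$ as above. If the other posteriors have $\omega\le r_0$ and most likely letters $\mathbf y_{\ell^c}$, no single decision suits both $y$ and $y'$. Hence
$$\min_z\Delta_z(v,\mathbf v_{\ell^c})-\sum_{y''}v(y'')\min_z\Delta_z(\mathbf e_{y''},\mathbf v_{\ell^c})\ge c\,\omega(v).\tag{14}$$
The left side is nonnegative for every $\mathbf v_{\ell^c}$, by concavity.

Revealing the other sources can only lower the distortion. So (14) shows that every scheme has distortion at least $cE\omega(V_\ell)$.

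The lemma is trivial if the gap exceeds $\kappa\lambda$ for a fixed $\kappa>0$. Otherwise, since $J_{BT}\le C$, every $E\omega(V_k)$ is at most $C(\kappa+1/\lambda)$. For small $\kappa$, each $\nu_k$ then gives mass at least $c$ to each set $\{v:\omega(v)\le r_0,\ y(v)=y\}$.

Split every stray $v$ into the point masses $\mathbf e_y$ with weights $v(y)$, one encoder at a time. The split has three effects on (1):

- The $\mathrm{KL}$ term rises by $\mu_\ell H(v)\le C\sqrt\lambda\,\omega(v)$.
- The $s$ term changes by at most $C\omega(v)$.
- The distortion term falls by at least $c\lambda\omega(v)$, by (14).

For large $\lambda$, this proves the bound on $E[\omega(V_\ell);\text{stray}]$. That bound also controls the contribution of strays to the first term of the lemma. Together with the decision margin, it controls the third term.

After splitting, each posterior lies in one of the convex sets $\{v:v(y)\ge1-r_\ell\}$, and the best decision is given by $f$. On these sets, $\mu_\ell\mathrm{KL}$ is strongly convex with modulus $c\mu_\ell/r_\ell\ge ce^{\sqrt\lambda}$. The remaining terms have Hessian at most $C$ in $v_\ell$. Collapsing each set to its mean therefore lowers $J$ by at least $\lambda^2$ times the variance removed.

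We are left with schemes having $\mathcal U_\ell=\mathcal Y_\ell$, decision $f(\mathbf U)$, and no strays. Their joint laws $w_\ell(y,u)$ form a compact convex set, with off-diagonal entries at most $r_\ell$ and $\Pr(U_\ell=u)\ge c$. The Hessian of $I(Y_\ell;U_\ell)$ in a direction $\dot w$ that preserves $P_\ell$ is
$$\sum_{y,u}\frac{\dot w(y,u)^2}{w_\ell(y,u)}-\sum_u\frac{\big(\sum_y\dot w(y,u)\big)^2}{\Pr(U_\ell=u)}\ge\frac c{r_\ell}\|\dot w\|^2.$$
All other terms of the cost have joint Hessian at most $C\lambda$. So the cost is jointly strongly convex on this set, with modulus at least $\lambda^2$, and its minimum there is $J_{BT}$.

Let $\hat v_{\ell,y}$ be the posteriors of the minimizer. Posteriors are Lipschitz functions of $w_\ell$ on this set, so strong convexity bounds the remaining part of the first term. $\square$

*Proof of Theorem 2.* If $v$ is not stray and $\lambda$ is large, then for every $v'$,
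$$\mathrm{KL}(v'\|v)\ge c\log(1/r_\ell)\,\|v'-v\|^2.\tag{15}$$
To see this, write the divergence as a sum of nonnegative terms $q\log(q/p)-q+p$, and consider a letter with $p\le r_\ell$. If $q\le\sqrt{r_\ell}$, its term is at least $(q-p)^2/(2\sqrt{r_\ell})$. Otherwise its term is at least $q(\frac12\log(1/r_\ell)-1)$.

For stray posteriors we use $E[\|V'_\ell-V_\ell\|^2|M_\ell,W_t]\le2\omega(V_\ell)$. Take $\hat V_\ell=\hat v_{\ell,y(V_\ell)}$ and $\phi=f$. Lemma 3 and (15) give
$$e_t\le C\lambda^{-1/2}\Big(g_t+\sum_\ell\mu_\ell\delta_\ell(t)\Big).\tag{16}$$

Use the probe (3) with a fixed $\epsilon<1$ close to $1$. As $\lambda\to\infty$, $\gamma_z$ tends to $1(f=z)$, so the entries of the probe stay above a fixed $b$. The channels $V\to O$ and $V\to X$ are then close to $P_{f(\mathbf Y)|Y_\ell}$ and $P_{X|Y_\ell}$.

We claim that all such nearby pairs of channels share a margin $a>0$. If not, take a sequence of counterexamples whose channels converge to this pair and whose input laws $p_i$ converge. A limit other than a point mass contradicts Definition 2(*i*). Suppose the limit is $\mathbf e_y$, and the mass of $p_i$ away from $y$, normalized, tends to $q$. After division by $1-p_i(y)$, the lower limit of $I(V;O)$ is at least
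$$\sum_{y'}q(y')\,\mathrm{KL}(P_{f(\mathbf Y)|y'}\|P_{f(\mathbf Y)|y}),$$
and the upper limit of $I(V;X)$ is at most the corresponding sum for $X$. This contradicts Definition 2(*ii*).

Thus $a$, $b$, $\beta_O$, and $\beta_X$ are fixed constants. By (4) and (16), $J_\star=J_{BT}$ for all $\lambda\ge\lambda_0$, where $\lambda_0$ does not depend on $\mu$.

Now fix $D>0$. Let $-\lambda$ be a subgradient at $D$ of the Berger–Tung minimum of $\mu\cdot\mathbf R$. If $\lambda\ge\lambda_0$, subtracting $\lambda D$ from $J_\star=J_{BT}$ shows that this minimum is optimal.

Suppose instead that $\lambda<\lambda_0$. The minimum is attained by time-sharing among schemes of least cost, one of which has distortion at most $D$. In that scheme, replace $V_1$ by $(1-\theta)V_1+\theta P_1$. This lowers the $\mathrm{KL}$ term by at least $c\theta\log(1/\theta)-E[H(V_1)]$, and changes the other terms by at most $C(1+\lambda_0)\theta$. Since $E\omega(V_1)\le CD$, we have $E[H(V_1)]\to0$ as $D\to0$. Choosing $\theta$ small and then $D_1$ small contradicts optimality for all $D\le D_1$, uniformly in $\mu$.

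Positive weights determine the rate regions, so the regions agree for $0<D\le D_1$. The case $D=0$ follows because $\mathcal{RD}_{BT}$ is closed. $\square$

## Appendix C. Verification of Regularity

We first show that, for additive $d$ and finite supports, conditions (*ii*) and (*iii*) of Definition 1 are automatic.

The function $j_\ell-\mu_\ell\mathrm{KL}$ is concave, and at each contact point it is touched from below by a smooth function. It is therefore differentiable there, and so is each of its concave summands. If $z$ and $z'$ tie at some $\mathbf v\in\prod S_\ell$, it follows that $d_\ell(\cdot,z)-d_\ell(\cdot,z')$ is constant for every $\ell$. The tie forces these constants to sum to zero. Then $d(\cdot,z)=d(\cdot,z')$, so $z=z'$. This proves (*ii*).

Stationarity at $v\in S_\ell$ says that
$$\mu_\ell\log(v/Q_\ell)+E[d_\ell(\cdot,\phi(\mathbf V))|V_\ell=v]$$
is the same vector for all $v$, up to additive constants. So the conditional law of $\phi(\mathbf V)$ determines $v$. This proves (*iii*).

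*Proof of Proposition 1(a).* The function $J_{BT}$ is concave in $\mu$, and hence differentiable almost everywhere. At a point of differentiability, all minimizers have the same value of $\int\mathrm{KL}(v\|Q_\ell)d\nu_\ell$.

Any law on the contact set with mean $Q_\ell$ can replace $\nu_\ell$ in a minimizer. Here the simplex is an interval. Suppose that $Q_\ell$ lies strictly between the extreme contact points. A third contact point would give two such laws with different values of the integral, by strict convexity. So there are exactly two contact points, both in the support, and (*i*) holds.

Otherwise $\nu_\ell$ is the point mass at $Q_\ell$, and we say that encoder $\ell$ is silent. Then $\alpha_\ell$ is the tangent at $Q_\ell$ to $j_\ell-\mu_\ell\mathrm{KL}$, which does not involve $\mu_\ell$.

Suppose that two weight vectors differ only in that $\mu_\ell<\mu'_\ell$, and that both have minimizers in which $\ell$ is silent. Their minimum costs are equal, so every such minimizer for $\mu'$ is also one for $\mu$. Raising the weight from $\mu_\ell$ to $\mu'_\ell$ raises $j_\ell$ strictly at every $v\ne Q_\ell$. Thus there is no extra contact point at $\mu'$.

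Each line parallel to the $\ell$th axis therefore contains at most one weight vector at which a silent encoder $\ell$ has an extra contact point. The set of these vectors is $\sigma$-compact, so it is null by Fubini's theorem. $\square$

*Proof of Proposition 1(b).* The problem separates into single-source problems. Drop the index $\ell$, and put $\chi=e^{\lambda/\mu}-1$. By the usual duality for rate-distortion functions, the optimal output law $q$ maximizes $\sum_yQ(y)\log(1+\chi q(y))$. The contact points are the laws
$$v_z(y)\propto\frac{Q(y)\,\big(1+\chi1(y=z)\big)}{1+\chi q(y)}$$
for those $z$ that maximize $Q(z)/(1+\chi q(z))$. These laws are linearly independent. The mean constraint then forces $\nu(v_z)=q(z)$.

If some contact point has $q(z)=0$, then $1+\chi q(y)=\max\{1,Q(y)/Q(z)\}$ for all $y$. Summing over $y$ gives the excluded equation. $\square$

## Appendix D. The Wagner–Anantharam Bound is Loose for the Binary Symmetric CEO Problem

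The outer bound of [7, Definition 2] contains $(\mathbf R,D)$ if the following holds for every $X$ that makes the observations conditionally independent. There are variables $(W,T)$ independent of the sources, outputs $U'_\ell$ generated independently from $(Y_\ell,W,T)$, and a decision $Z(\mathbf U',T)$ with distortion at most $D$, such that for all $A$,
$$\sum_{\ell\in A}R_\ell\ge I(X;\mathbf U'_A|\mathbf U'_{A^c},T)+\sum_{\ell\in A}I(Y_\ell;U'_\ell|X,W,T).\tag{17}$$

Let $\mathbf U$ be the outputs of the scheme in Corollary 2, written as elements of $\{0,1\}$, and let $Z$ be their majority. With $\mathbf U'=\mathbf U$, (17) reduces to the Berger–Tung constraints for every $X$. The $U_\ell$ are exchangeable and dependent. So the point with all rates equal to $I(\mathbf Y;\mathbf U)/L$ satisfies the constraints for nonempty proper subsets $A$ strictly.

We now conceal the votes with a private simultaneous-message protocol, a device due to Feige, Kilian, and Naor [19]. Work modulo a prime greater than $L$. The key $W$ consists of:

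- the integers $n_1,n_2,\dots$ in $(L/2,L]$, in uniformly random order;
- independent uniform nonzero multipliers $c_i$;
- masks $\zeta_{\ell,i}$, uniform subject to $\sum_\ell\zeta_{\ell,i}=-c_in_i$.

Put $\tilde U_\ell=(c_iU_\ell+\zeta_{\ell,i})_i$. Given $\mathbf U$, this array is uniform subject to its column sums $c_i(\sum_\ell U_\ell-n_i)$. These sums are uniform and nonzero, except for one zero in a uniformly random position exactly when the majority is $1$.

So $\tilde{\mathbf U}$ determines $Z$ and depends on $\mathbf U$ only through $Z$. With $\mathbf U'=\tilde{\mathbf U}$, every right side of (17) is at most $(L+1)\log2$. For the full set it is at most
$$I(X;Z)+\sum_\ell I(Y_\ell;U_\ell|X)=I(\mathbf Y;\mathbf U)-I(X;\mathbf U|Z).$$

We claim that $I(X;\mathbf U|Z)\ge c>0$ uniformly in $X$. This quantity is the average, over the product laws $\pi=P_{\mathbf U|X=x}$, of the continuous function $\mathrm{KL}(\pi\|P_{\mathbf U})-\mathrm{KL}(\pi_Z\|P_Z)$. By compactness, it suffices to show that this function does not vanish at any product law.

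It vanishes only if $\pi/P_{\mathbf U}$ is a function of the majority. Neither majority set is a product set, so $\pi$ would be positive. Being an exchangeable product law, it would have $\log\pi$ affine in the number of ones. This is impossible, because $w_1<w_0$ and $w_L>w_{L-1}$.

Finally, let $T$ select $\tilde{\mathbf U}$ with a small probability $\theta$, and $\mathbf U$ otherwise. The distortion is unchanged. For every $X$, the sum-rate constraint falls by at least $c\theta$, and each other constraint rises by at most $(L+1)\theta\log 2$. For small $\theta$, the point with all rates equal to $(I(\mathbf Y;\mathbf U)-c\theta)/L$ therefore lies in the outer bound. This proves Proposition 2. $\square$
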